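# One component of the magnetic field determines a three-dimensional conductivity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Unless the subject is rotated, an MRI scanner measures only one component, $B_z$, of the magnetic field of an injected current. We prove global uniqueness theorems for recovering a three-dimensional conductivity from $B_z$ in the complete electrode model.

- For an open dense set of smooth conductivities, any two independent currents determine the conductivity up to scale, with no boundary information.
- For Lipschitz conductivities known near the boundary, uniqueness holds under a non-trapping condition, even with one current.
- With a sufficiently fine finite electrode array, that condition holds for almost every pair of currents, and the data of the whole array give global Lipschitz stability.

No smallness or symmetry is assumed.

## 1. The problem and the results

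### The model

Write $x=(x_1,x_2,z)$, $\nabla'=(\partial_1,\partial_2)$ and $\{a,b\}=\partial_1a\,\partial_2b-\partial_2a\,\partial_1b$. For a set $E$, let $E_c=E\cap\{z=c\}$.

Let $\Omega\subset\mathbb R^3$ be a bounded connected Lipschitz domain. The electrodes $e_0,\dots,e_N$ are nonempty open subsets of $\partial\Omega$ with disjoint closures and known constant contact impedances $\zeta_k\ge0$. Let $\sigma>0$ be a conductivity and $I\in\Pi=\{I\in\mathbb R^{N+1}:\sum I_k=0\}$ a current. The complete electrode model [SCI] is

$$
\begin{gathered}
\operatorname{div}(\sigma\nabla u)=0\ \text{in }\Omega,\qquad \sigma\partial_\nu u=0\ \text{off the electrodes},\\
u+\zeta_k\sigma\partial_\nu u=U_k\ \text{on }e_k,\qquad \int_{e_k}\sigma\partial_\nu u=I_k .
\end{gathered}
$$

The $U_k$ are unknown constants. The case $\zeta_k=0$ is the shunt model. We normalize the solution $u=u^I_\sigma$ to have mean zero.

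For $Q\in L^2(\Omega;\mathbb R^3)$ put

$$B[Q](x)=-\frac1{4\pi}\int_\Omega \frac{e_z\cdot\big(Q(y)\times(x-y)\big)}{|x-y|^3}\,dy .$$

The datum is $B^I_\sigma=B[\sigma\nabla u^I_\sigma]$ on $\Omega$, the $z$-component of the Biot–Savart field of the current in the body. We have

$$\Delta B[Q]=\partial_1(1_\Omega Q_2)-\partial_2(1_\Omega Q_1)\ \text{ in }\mathbb R^3,\qquad \Delta B^I_\sigma=\{\sigma,u^I_\sigma\}\ \text{ in }\Omega. \tag{1}$$

### Previous results

Nachman, Tamasan and Veras [NTV] determine $\sigma$ in this model from $|\sigma\nabla u|$ and the voltage along a boundary curve. As they point out, conventional MRI obtains the current density from three scans with two rotations of the subject. Recovering $\sigma$ from $B_z$ alone avoids the rotations. This is the basic problem of magnetic resonance electrical impedance tomography (MREIT); see [SYWK] and the survey [SW].

In two dimensions, and for $z$-independent cylinders, $B_z$ determines the current density, and (1) becomes a linear transport equation for $\log\sigma$. In that setting uniqueness is known for two currents [KPSW, SW]. It is also known for one current when $\sigma$ is given at or near the boundary [PLK, SSL]. The harmonic $B_z$ algorithm converges for small contrast; see [LSSW], which includes a three-dimensional version, and [GH].

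In three dimensions $B_z$ gives no such formula for the current, and (1) is a nonlinear, nonlocal equation for $\sigma$. To my knowledge, no global uniqueness theorem was available. Song, Sadleir and Liu [SSL] write that the results for "one injection current and a general three-dimensional object remain to be found."

### New results

**Theorem 1 (no boundary information).** There is an open dense subset $\mathcal G$ of the positive functions in $C^\infty(\overline\Omega)$, independent of the electrodes, with the following property. Let $\sigma\in\mathcal G$, let $\gamma$ be any smooth positive conductivity, and let $I^1,I^2$ be any linearly independent currents. If

$$\Delta B^{I^j}_\sigma=\Delta B^{I^j}_\gamma\ \text{ in }\Omega\qquad(j=1,2),$$

then $\gamma/\sigma$ is constant. If the single voltage measurement $\sum_k I^1_kU_k$ also agrees, then $\gamma=\sigma$.

The complement of $\mathcal G$ has infinite codimension, in the sense that any smooth family of conductivities $\sigma_\theta$, $\theta\in[0,1]^l$, can be moved into $\mathcal G$ by adding one arbitrarily small polynomial.

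The next theorem assumes no genericity and uses no voltage measurement. Call $p\in\partial e_k$ a *tilted edge point* if, near $p$, the surface $\partial\Omega$ is smooth and $e_k$ is one side of a smooth curve whose tangent at $p$ is not horizontal.

Given currents $I^1,\dots,I^m$, put

$$u_j=u_\sigma^{I^j},\qquad X_j=(\partial_2u_j,-\partial_1u_j,0),$$

so that $X_ja=\{a,u_j\}$. The integral curves of $X_j$ are horizontal equipotential lines. The *orbit* of a point is the set reached from it by following finitely many integral curves of the $\pm X_j$ in $\Omega$. Orbits depend on $\sigma$ but not on the competitor $\gamma$.

Throughout, $K\subset\Omega$ is a compact set with $\Omega\setminus K$ connected.

**Theorem 2 (Lipschitz conductivities).** Let $\sigma,\gamma$ be positive and Lipschitz on $\overline\Omega$. Suppose that $B_\sigma^{I^j}=B_\gamma^{I^j}$ in $\Omega$ for nonzero currents $I^1,\dots,I^m$.

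**(a)** Suppose that there is a tilted edge point and that $\sigma=\gamma$ outside $K$. Then $\sigma=\gamma$ at every point whose orbit is not contained in $K$. In particular, $\sigma=\gamma$ in $\Omega$ in each of these cases:

1. $m=1$, $\nabla'u_1\ne0$ on $K$, and each slice $K_c$ has connected complement in its plane;
2. $m=2$ and $\{u_1,u_2\}\neq0$ on $K$.

**(b)** Let $\Lambda$ be an open arc of tilted edge points, and suppose only that the traces of $\sigma$ and $\gamma$ agree near $\Lambda$ in $\partial\Omega$. If $\Omega_c$ is a single orbit for every $c\in z(\Lambda)$, then $\sigma=\gamma$ on the slab $\Omega\cap\{z\in z(\Lambda)\}$.

A connected slice on which $\{u_1,u_2\}\ne0$ is a single orbit. Lemma 9 gives a much weaker sufficient condition, which allows this determinant to change sign.

The last theorem has no hypothesis on the potentials. Fix $M\ge2$, and let $\mathcal S_M$ be the set of conductivities with $M^{-1}\le\sigma\le M$ and Lipschitz constant at most $M$. Fix a smooth open patch $\Gamma\subset\partial\Omega$, however small. An electrode array is *$\delta$-fine* if it has a tilted edge point and $\Gamma$ is partitioned into measurable cells $C_0,\dots,C_N$ with

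$$\operatorname{diam}C_k\le\delta,\qquad e_k\subset C_k,\qquad |e_k|\ge|C_k|/M,\qquad \zeta_k\ge1/M .$$

**Theorem 3 (finite arrays).** There is $\delta=\delta(\Omega,\Gamma,K,M)>0$ such that every $\delta$-fine array has the following properties.

**(a)** For every $\sigma\in\mathcal S_M$ and almost every $(I^1,I^2)\in\Pi^2$, the two fields $B_\sigma^{I^1},B_\sigma^{I^2}$ determine $\sigma$ among all positive Lipschitz conductivities equal to $\sigma$ outside $K$.

**(b)** Let $I^1,\dots,I^N$ be a basis of $\Pi$. There is $C$ such that, for all $\sigma,\gamma\in\mathcal S_M$ that agree outside $K$,

$$\|\sigma-\gamma\|_{L^2}+\|\nabla'(\sigma-\gamma)\|_{L^2}\le C\sum_{j=1}^N\big\|B_\sigma^{I^j}-B_\gamma^{I^j}\big\|_*,$$

where $\|b\|_*=\|\nabla b\|_{L^2(\Omega)}+\|\Delta b\|_{L^2(K)}$.

### Scope

Uniqueness for all conductivities and all electrodes is false. Let $\Omega$, the electrodes and $\sigma$ be invariant under rotation about the $z$-axis. Then the horizontal part of $1_\Omega\sigma\nabla u$ is radial, so (1) gives $B^I_\sigma\equiv0$ for every $I$. Thus Theorem 1 needs an exceptional set.

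It also needs two currents. With one current, the substitution $u\mapsto\varphi(u)$, $\sigma\mapsto\sigma/\varphi'(u)$ of [NTV] preserves the current density.

Theorem 1 uses only $\Delta B_z$, so it is unaffected by the harmonic stray fields of wires and electrodes. Theorems 2 and 3 use the field of the current in the body, as do the formulations in [GH, SSL]; see also the remark ending Section 5. Discontinuous conductivities are not treated, and the constants in Theorem 3 are not explicit.

## 2. Preliminaries

We use these standard facts about $\operatorname{div}(\sigma\nabla u)=0$ with $\sigma$ positive and Lipschitz.

- **Regularity.** Solutions satisfy local $W^{2,p}$ estimates for all $p<\infty$. Since $\Delta u$ is locally bounded, $\nabla u$ locally has modulus of continuity $Cs\log(1/s)$. Under the electrode boundary conditions, solutions are continuous up to smooth edges, and $C^1$ up to smooth parts of the boundary away from the edges.
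- **Unique continuation.** A solution in a connected open set is constant if it is constant on a ball. The same holds if it has constant trace and zero flux on a smooth boundary patch.

Let $u,\tilde u$ be the potentials of $\sigma,\gamma$ for the same current. Put

$$f=\sigma-\gamma,\qquad w=u-\tilde u,\qquad Q=\sigma\nabla u-\gamma\nabla\tilde u .$$

If the data agree, then

$$Q=\gamma\nabla w+f\nabla u,\qquad \operatorname{div}Q=0,\qquad \{f,u\}+\{\gamma,w\}=0, \tag{2}$$

and, for some constants $W_k$,

$$Q\cdot\nu=0\ \text{off the electrodes},\qquad w+\zeta_kQ\cdot\nu=W_k\ \text{on }e_k. \tag{3}$$

We treat (2) as a linear system for $(f,w)$. Its coefficients are a positive Lipschitz $\gamma$ and a function $u\in C^1$. A *solution* will always have $f,\nabla'f\in L^2$ and $w\in H^1$. In this class, mollifying $u$ and $w$ shows that

$$\partial_1Q_2-\partial_2Q_1=\{f,u\}+\{\gamma,w\}.$$

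The first two relations in (2) give

$$\Delta w=\nabla(\gamma^{-1})\cdot Q-\operatorname{div}(\gamma^{-1}f\nabla u). \tag{4}$$

**Lemma 4.** If $\nabla B[Q]=0$ in $\Omega$, then $\partial_1Q_2-\partial_2Q_1=0$ in $\Omega$. Moreover, $\nu_1Q_2-\nu_2Q_1=0$ on every smooth boundary patch up to which $Q$ is continuous.

*Proof.* The map $Q\mapsto\nabla B[Q]$ is bounded into $L^2(\mathbb R^3)$. With $B=B[Q]$, equation (1) gives

$$\int_{\mathbb R^3}|\nabla B|^2=\int_\Omega(Q_2\partial_1B-Q_1\partial_2B)=0 .$$

Hence $1_\Omega(Q_2,-Q_1,0)$ is divergence free in $\mathbb R^3$. This gives both assertions. ∎

## 3. Proof of Theorem 1

The idea is that a nontrivial competitor forces $\sigma$ to be part of a solution of a system of Cauchy–Kovalevskaya type. The $k$-jets of such solutions depend on $O(k^2)$ parameters, whereas the space $J^k$ of $k$-jets of functions has dimension $\binom{k+3}3$.

Consider systems for $a=(a_1,\dots,a_p)$ and $v=(v_1,\dots,v_q)$ of the form

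$$\sum_{i=1}^3A_i(a,v,\nabla v)\,\partial_ia=b(a,v,\nabla v),\qquad \operatorname{div}(a_{i(l)}\nabla v_l)=0\quad(1\le l\le q). \tag{5}$$

Here the $p\times p$ matrices $A_i$ and the vector $b$ are fixed polynomials, and $a_{i(l)}>0$. Put $P(\xi)=\det\sum_i\xi_iA_i$.

**Lemma 5.** Fix a system (5), a vector $\xi\neq0$ and $k\geq1$. At any point where $P(\xi)\ne0$, the $k$-jet of $a$ for a smooth solution lies in the image of a fixed rational map of

$$p\binom{k+2}2+q(k+2)^2$$

real variables.

*Proof.* Choose orthonormal coordinates $(t,y)$ with the $t$-axis along $\xi$. The system becomes

$$\partial_ta=R(a,\nabla_ya,v,\nabla v),\qquad \partial_t^2v=-\Delta_yv+R'(a,\nabla a,\nabla v).$$

The functions $R,R'$ are rational, with denominators $P(\xi)$ and $a_{i(l)}$.

Give $\partial^\alpha a$ weight $|\alpha|$ and $\partial^\alpha v$ weight $|\alpha|-1$. Call a derivative of $a$ *free* if it contains no $\partial_t$, and a derivative of $v$ *free* if it contains at most one. Order all derivatives first by weight, then with those of $a$ before those of $v$, and then by the number of $\partial_t$'s.

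Differentiating the equations expresses each non-free derivative rationally in terms of earlier ones, with products of the same denominators. Hence the $k$-jet of $a$ is a rational function of the free derivatives of weight at most $k$. There are $\binom{k+2}2$ of these for each $a_i$, and $\binom{k+3}2+\binom{k+2}2=(k+2)^2$ for each $v_l$. ∎

### The set $\mathcal G$

We use five systems of the form (5). In each, every $u_j$ that appears is a component of $v$ and solves the conductivity equation for $\sigma$. Every $\tilde u_j$ is a component of $v$ and solves the equation for $\gamma$. Write $\ell_j=X_j\cdot\xi$, and define $\tilde\ell_j$ in the same way from $\tilde u_j$.

| System | $a$ | First-order equations | $\pm P(\xi)$ |
|---|---|---|---|
| S1 | $\sigma$ | $\partial_1\sigma=0$ | $\xi_1$ |
| S2 | $\sigma,\omega$ | $\partial_1\omega=\partial_z(\sigma\omega)=0$ | $\omega\xi_1\xi_3$ |
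| S3 | $\sigma,\mu,\omega$ | $\{\mu,u_1\}=\{\omega,u_1\}=0$, $\ \sigma\nabla\mu\cdot\nabla u_1+\partial_z(\sigma\omega)=0$ | $\omega\xi_3\ell_1^2$ |
| S4 | $\sigma,\gamma$ | $\{\sigma,u_j\}=\{\gamma,\tilde u_j\}$ for $j=1,2$ | $\ell_1\tilde\ell_2-\ell_2\tilde\ell_1$ |
| S5 | $\sigma,\kappa,\alpha,\beta$ | $\partial_1\kappa=\partial_1\alpha=\partial_1\beta=0$ and (6) | $\xi_1^3\,[\kappa\nabla u_1+\sigma(\alpha u_1+\beta)e_z]\cdot\xi$ |

The last equation of S5 is

$$\kappa\nabla\sigma\cdot\nabla u_1-\sigma\,\partial_z\kappa\,\partial_zu_1+\sigma\,\partial_z\big[(\sigma-\kappa)(\alpha u_1+\beta)\big]=0. \tag{6}$$

The parameter count in Lemma 5 is largest for S4, where $(p,q)=(2,4)$. It then equals $d_k=(k+2)(5k+9)$.

Take the maps of Lemma 5 for these five systems and for all $\xi\in\{1,\dots,5\}^3$. Let $Z_k\subset J^k$ be the closure of the union of the $\sigma$-components of their images. This is a closed semialgebraic set of dimension at most $d_k$. Define

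$$\mathcal G=\bigcup_k\{\sigma: j^k\sigma(x)\notin Z_k\text{ for all }x\in\overline\Omega\}.$$

This set is open.

Given a smooth family $\sigma_\theta$, $\theta\in[0,1]^l$, choose $k$ with $\binom{k+3}3>d_k+3+l$. For $l=0$ one can take $k=28$. Consider the polynomials $h$ of degree at most $k$ such that $j^k(\sigma_\theta+h)(x)\in Z_k$ for some $x$ and $\theta$. They form a smooth image of $\overline\Omega\times[0,1]^l\times Z_k$, and hence a null set. This proves density and the assertion about codimension.

A nonzero polynomial of degree at most four cannot vanish on $\{1,\dots,5\}^3$. Consequently:

> **(∗)** If $\sigma\in\mathcal G$ is part of a smooth solution of one of S1–S5 on an open set, then $P(\xi)$ vanishes identically in $\xi$ at every point of that set.

### Uniqueness

Take any ball in $\Omega$. We shrink it repeatedly, so that each function considered is either nowhere zero or identically zero on it. By unique continuation, $1,u_1,u_2$ are linearly independent on every ball.

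*Step 1: $\nabla'u_1\ne0$.* Otherwise $\omega=\partial_zu_1$ is nonzero and solves S2, contrary to (∗).

*Step 2: $\{u_1,u_2\}\neq0$.* Otherwise $\nabla u_2=\mu\nabla u_1+\omega e_z$ with $\mu,\omega$ smooth. Taking the curl gives

$$\nabla\mu\times\nabla u_1+\nabla\omega\times e_z=0 .$$

Scalar products with $e_z$ and $\nabla u_1$ give the first two equations of S3. The conductivity equation for $u_2$ gives the third. By (∗), $\omega=0$. Then $\nabla\mu$ is both parallel and orthogonal to $\nabla u_1$, so $\mu$ is constant. This contradicts linear independence.

*Step 3: the form of the competitor.* Equality of the data is the system S4, so (∗) gives $\ell_1\tilde\ell_2=\ell_2\tilde\ell_1$. The linear forms $\ell_1,\ell_2$ are independent by Step 2. Therefore

$$\nabla'\tilde u_j=\lambda\nabla'u_j\qquad(j=1,2)$$

for one smooth function $\lambda$. Taking horizontal curls gives $\{\lambda,u_j\}=0$ for both $j$, so $\lambda=\lambda(z)$. Hence $\tilde u_1=\lambda(z)u_1+h(z)$.

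Put $\kappa=\sigma-\lambda\gamma$. Then S4 says that $\{\kappa,u_j\}=0$ for both $j$, so $\kappa=\kappa(z)$. If $\lambda\equiv0$, then $\sigma$ solves S1, contrary to (∗). Thus $\lambda\ne0$.

*Step 4: conclusion.* Put $\alpha=\lambda'/\lambda$ and $\beta=h'/\lambda$. Then

$$\gamma\nabla\tilde u_1=(\sigma-\kappa)\big(\nabla u_1+(\alpha u_1+\beta)e_z\big).$$

Take the divergence and use $\sigma\Delta u_1=-\nabla\sigma\cdot\nabla u_1$. The result is (6), so S5 holds. By (∗),

$$\kappa\nabla u_1+\sigma(\alpha u_1+\beta)e_z=0 .$$

Since $\nabla'u_1\ne0$, we obtain in turn $\kappa=0$, $\alpha u_1+\beta=0$ and $\alpha=0$. So on the final ball, $\gamma/\sigma=1/\lambda$ is constant and $\gamma\nabla\tilde u_1=\sigma\nabla u_1$.

The initial ball was arbitrary. By continuity, $\nabla(\gamma/\sigma)=0$ and $\gamma\nabla\tilde u_1=\sigma\nabla u_1$ throughout $\Omega$. Finally, with $J=\sigma\nabla u_1$,

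$$\sum_kI^1_kU_k=\int_\Omega\frac{|J|^2}{\sigma}+\sum_{\zeta_k>0}\zeta_k\int_{e_k}(J\cdot\nu)^2 .$$

The same identity holds for $\gamma$ with the same $J\not\equiv0$. Equality of the left sides therefore forces $\gamma/\sigma=1$. ∎

## 4. Propagation along horizontal equipotentials

We combine two Carleman estimates with a large parameter $\tau$. The elliptic equation in (2) controls $\nabla w$ by $f$ with a loss of $\tau^{1/2}$. The transport equation controls $f$ by $\nabla w$ with a gain of $\tau$. The use of Carleman estimates for coefficient problems goes back to [BK]; see [Ba] for unique continuation in elliptic hybrid problems.

Put $r=|x|$ and $\|v\|_\tau=\|e^{\tau/r}v\|_{L^2}$. The next estimate is of a known type [IP]. We include a short proof.

**Lemma 6.** Let $v\in H^1$ and $F,g\in L^2$ be compactly supported in a fixed annulus $0<\rho_1<r<\rho_2$, with $\Delta v=g+\operatorname{div}F$. Then, for $\tau\ge1$,

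$$\tau\|v\|_\tau+\|\nabla v\|_\tau\le C\big(\tau^{1/2}\|F\|_\tau+\tau^{-1/2}\|g\|_\tau\big).$$

*Proof.* By mollification we may assume smoothness. Put $t=\log r$ and $a=\tau e^{-t}$, so that $a$ is comparable to $\tau$.

Let $Y$ run through a real orthonormal basis of spherical harmonics, and let $l$ be its degree. Let $V,p,G$ be the $Y$-coefficients of $e^{\tau/r}v$, $e^{\tau/r}rF_r$ and $e^{\tau/r}r^2g$. Let $q$ be the coefficient of the tangential part of $e^{\tau/r}rF$ along $\nabla_{S^2}Y/\sqrt{l(l+1)}$, with $q=0$ if $l=0$. These tangential fields are orthonormal.

On this mode, $r^2\Delta=(\partial_t-l)(\partial_t+l+1)$. So the function $y=(\partial_t+a+l+1)V-p$ satisfies

$$(\partial_t+a-l)y=(l+1)p-\sqrt{l(l+1)}\,q+G .$$

Since $a'=-a$, for compactly supported $\phi$ and any constant $m$ we have

$$\|(\partial_t+a+m)\phi\|^2=\|\phi'\|^2+\int\big((a+m)^2+a\big)\phi^2\,dt. \tag{7}$$

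Considering $l\le2a$ and $l>2a$ separately shows that

$$(a-l)^2+a\ge c\big(\tau+(l+1)^2/\tau\big).$$

Thus (7) with $m=-l$ gives

$$\|y\|\le C\big(\tau^{1/2}(\|p\|+\|q\|)+\tau^{-1/2}\|G\|\big).$$

With $m=l+1$ it gives $\|V'\|+(\tau+l)\|V\|\le C\|y+p\|$. Square and sum over $Y$, using Bessel's inequality for $q$. ∎

**Lemma 7.** Let $x_0$ lie on the boundary of an open ball $D$ with centre $c$. Let $(f,w)$ solve (2) near $x_0$ and vanish there on $D$. If

$$(\partial_2u,-\partial_1u,0)(x_0)\cdot(x_0-c)\ne0,$$

then $f=w=0$ near $x_0$.

*Proof.* Choose a smaller ball, of radius $\rho$, internally tangent to $D$ at $x_0$. Take its centre as the origin. On a small neighbourhood of $x_0$, the function $\{1/r,u\}$ has a fixed sign and is bounded away from zero. Let $\chi$ be a cutoff supported there and equal to $1$ near $x_0$. Put $h=\chi f$ and $v=\chi w$.

By (2) and (4),

$$
\begin{aligned}
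\Delta v&=-\operatorname{div}(\gamma^{-1}h\nabla u)+\nabla(\gamma^{-1})\cdot(\gamma\nabla v+h\nabla u)+R_1,\\
\{h,u\}&=-\{\gamma,v\}+R_2 .
\end{aligned}
$$

Here $R=(R_1,R_2)\in L^2$ is supported in $\operatorname{supp}\nabla\chi\setminus D$. On this compact set, $r\ge\rho+\varepsilon$ for some $\varepsilon>0$.

Approximating $u$ in $C^1$ shows that $\int\{e^{2\tau/r}h^2,u\}=0$. That is,

$$\tau\int\{1/r,u\}\,e^{2\tau/r}h^2=-\int e^{2\tau/r}h\,\{h,u\}.$$

Hence

$$\tau\|h\|_\tau\le C(\|\nabla v\|_\tau+\|R\|_\tau).$$

Lemma 6 now gives

$$\tau\|v\|_\tau+\|\nabla v\|_\tau\le C\tau^{1/2}\|h\|_\tau+C\tau^{-1/2}(\|\nabla v\|_\tau+\|R\|_\tau)\le C\tau^{-1/2}(\|\nabla v\|_\tau+\|R\|_\tau).$$

For large $\tau$ the gradient term is absorbed, and we get

$$\|h\|_\tau+\|v\|_\tau\le C\|R\|_\tau\le Ce^{\tau/(\rho+\varepsilon)} .$$

Letting $\tau\to\infty$ shows that $h=v=0$ where $r<\rho+\varepsilon$. ∎

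**Proposition 8.** Let $u_1,\dots,u_m$ solve the conductivity equation for a positive Lipschitz $\sigma$ in $\Omega$. For each $j$, let $(f,w_j)$ solve (2) with $u=u_j$. Let $O$ be the largest open set on which $f=0$ and all $\nabla w_j=0$. Then $O$ is a union of orbits.

*Proof.* Let $O_j$ be the largest open set on which $f=0$ and $\nabla w_j=0$, and put $F=\Omega\setminus O_j$. We show that $F$ is invariant under $X_j$, using Bony's argument [Bo].

Let $x(t)$ be an integral curve of $\pm X_j$ with $x(0)\in F$, and put $d(t)=\operatorname{dist}(x(t),F)$. Suppose that $t$ is small and $d(t)>0$. Choose a nearest point $y\in F$. On the open ball with centre $x(t)$ and radius $d(t)$, we have $f=0$ and $w_j$ is constant. Subtract this constant. Since $y\notin O_j$, Lemma 7 forces

$$X_j(y)\cdot(x(t)-y)=0 .$$

Therefore the upper right derivative of $d$ satisfies

$$D^+d\le|X_j(x(t))-X_j(y)|\le Cd\log(1/d).$$

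Osgood's lemma gives $d(t)=0$ for small $t$. Since $F$ is relatively closed, the whole curve stays in $F$. So $F$ and $O_j$ are invariant.

On $O_j$, every $w_i$ solves $\operatorname{div}(\gamma\nabla w_i)=0$. By unique continuation, any component of $O_j$ that meets $O$ is contained in $O$. Hence $O$ is invariant under every $X_j$. ∎

**Lemma 9.** Let $S$ be a relatively open subset of a slice $\Omega_c$. Assume:

> **(N)** The $X_j$ have no common zero in $S$, and there is no regular $C^1$ arc in $S$ on which all the $u_j$ are constant.

Then each component of $S$ lies in one orbit. If also $S\supset K_c$, then no orbit is contained in $K_c$. Condition (N) holds whenever the $\nabla'u_j$ span $\mathbb R^2$ at each point of $S$.

*Proof.* Let $y\in S$, and choose $i$ with $X_i(y)\neq0$. Some $u_j$ is nonconstant on a short integral curve of $X_i$ through $y$. So $\{u_j,u_i\}\ne0$ at some point $y'$ of that curve.

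Near $y'$, the pair $(u_i,u_j)$ is a coordinate system on the plane, and its coordinate lines are integral curves of $X_i$ and $X_j$. The orbit of $y$ therefore contains a planar neighbourhood of $y'$. The flow of $X_i$ is continuous by Osgood's theorem, so the orbit also contains a planar neighbourhood of $y$. Thus orbits partition $S$ into open sets, which proves the first assertion.

If $S\supset K_c$, a component of $S$ contained in $K_c$ would be bounded, open and closed in the plane. This is impossible. The last assertion is immediate. ∎

## 5. Electrode edges and the proof of Theorem 2

To start the propagation we need Cauchy data for $w$. Lemma 4 gives only its horizontal tangential derivative, which leaves an unknown function of $z$. An electrode edge removes this freedom.

Let $p$ be a tilted edge point of an electrode $e$ with impedance $\zeta$. Near $p$, put

$$\Sigma=\partial\Omega\setminus\partial e\quad\text{if }\zeta>0,\qquad \Sigma=\partial\Omega\setminus\overline e\quad\text{if }\zeta=0 .$$

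**Lemma 10.** Near $p$, let $w\in H^1$ be continuous up to the boundary, and $C^1$ up to the boundary off $\partial e$. Let $Q=\gamma\nabla w+R$ with $R\in H^1$. Suppose that $\operatorname{div}Q=0$ and that (3) holds near $p$ with constant $W$. If

$$\nu_1\partial_2w-\nu_2\partial_1w=0\quad\text{on }\Sigma,$$

then $w=W$ and $Q\cdot\nu=0$ on $\Sigma$ near $p$.

*Proof.* Since $p$ is tilted, there are smooth local coordinates $(t,z,r)$ in which $z$ is still the height and

$$\Omega=\{r>0\},\qquad e=\{r=0,\ t>0\}.$$

On the boundary, $\partial_t$ is a nonzero multiple of $(-\nu_2,\nu_1,0)$. So $\partial_tw=0$ there for $t\ne0$. (When $\zeta=0$ and $t>0$, this holds because $w=W$ on $e$.) By continuity, $w(t,z,0)=h(z)$. If $\zeta=0$, it follows that $h=W$, and we are done.

Let $\zeta>0$ and put $k(z)=(W-h(z))/\zeta$. For test functions $\psi$ supported near $p$, the equation reads

$$\int_{r>0}\hat Q\cdot\nabla\psi=\int_{r=0,\ t>0}m(t,z)\,k(z)\,\psi\,dt\,dz,\qquad \hat Q=A\nabla w+\hat R. \tag{8}$$

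Here $A$ is Lipschitz and elliptic, $\hat R\in H^1$, and $m>0$ is smooth.

Let $\delta_\eta$ be the difference quotient in $t$, and let $\chi$ be a cutoff. The function $\delta_{-\eta}(\chi^2\delta_\eta w)$ has zero trace. Using it in (8) gives the usual estimate

$$\|\chi\nabla\delta_\eta w\|_{L^2}\le C(\|w\|_{H^1}+\|\hat R\|_{H^1}).$$

Hence $\partial_t\hat Q\in L^2$ near $p$. Now use $\partial_t\psi$ as the test function in (8), and integrate by parts in $t$ on both sides:

$$\int m(0,z)k(z)\,\psi(0,z,0)\,dz=\int_{r>0}\partial_t\hat Q\cdot\nabla\psi-\int_{r=0,\ t>0}k\,\partial_tm\,\psi .$$

The right side is bounded by $C\|\psi\|_{H^1}$.

A point has zero capacity in the plane. So there are smooth $\psi_n(t,r)$ with shrinking supports, $\psi_n(0,0)=1$ and $\|\psi_n\|_{H^1(\mathbb R^2)}\to0$. Taking $\psi=a(z)\psi_n(t,r)$ gives $\int m(0,z)k(z)a(z)\,dz=0$ for every test function $a$. Thus $k=0$, which proves both conclusions. ∎

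**Proposition 11.** Assume that there is a tilted edge point. Let $u_j,f,w_j,O$ be as in Proposition 8. Suppose that $f$ is supported in $K$, that each $(w_j,Q_j)$ satisfies (3), and that $\nabla B[Q_j]=0$ in $\Omega$. Then $O$ contains every orbit that is not contained in $K$.

*Proof.* Near the boundary, $Q_j=\gamma\nabla w_j$. Lemmas 4 and 10 show that $w_j$ has constant trace and zero flux on a smooth boundary patch. By unique continuation, $w_j$ is constant on $\Omega\setminus K$. So $\Omega\setminus K\subset O$, and Proposition 8 applies. ∎

**Proof of Theorem 2(a).** The main assertion is Proposition 11 with $f=\sigma-\gamma$ and $w_j=u_j-\tilde u_j$. Case 2 follows from Lemma 9.

In case 1, suppose that an integral curve of $X_1$ stays in $K_c$. By the Poincaré–Bendixson theorem, $K_c$ contains a closed integral curve. That curve encloses a zero of $X_1$. The zero lies in $K_c$, because the complement of $K_c$ is connected. This contradicts the hypothesis. ∎

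**Proof of Theorem 2(b).** Fix $p\in\Lambda$ and put $d=\operatorname{dist}(\cdot,\partial\Omega)$. Near $p$ we have $|f|\le Cd$. Interior $H^2$ estimates on Whitney cubes give $d\,\nabla^2u_j\in L^2(\Omega)$. Hence $R_j=f\nabla u_j$ is in $H^1$ near $p$.

Also $R_j=0$ on $\Sigma$. So Lemmas 4 and 10 apply. After subtracting a constant from each $w_j$, we obtain

$$f=w_j=Q_j\cdot\nu=0\quad\text{on }\Sigma\text{ near }p. \tag{9}$$

There are points $q\in\Sigma$ arbitrarily close to $p$ with $X_1(q)\cdot\nu(q)\ne0$. Otherwise Lemma 10 would apply to $u_1$ itself, with coefficient $\sigma$ and $R=0$. Unique continuation would then make $u_1$ constant, although $I^1\ne0$.

Near such a point $q$, extend $f$ and $w_1$ by zero outside $\Omega$. Extend $\gamma$ as a positive Lipschitz function and $u_1$ as a $C^1$ function. By (9), the extensions solve (2). Lemma 7, applied with an exterior ball, gives $f=w_1=0$ near $q$. By (9) and unique continuation, the other $w_j$ also vanish near $q$.

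So $O$ accumulates at every $p\in\Lambda$, and the heights of points of $O$ include a dense subset of $z(\Lambda)$. By Proposition 8, $O$ contains the entire slices at these heights. Their union is dense in the slab, and $f$ is continuous. ∎

**Remark.** Suppose that only $\Delta B_z$ is known in $\Omega$, because of stray fields. Theorem 2(a) remains true if the voltages are also measured on one smooth insulated patch, however small. This measurement supplies the Cauchy data in Proposition 11 directly, and Proposition 8 uses only $\Delta B_z$.

## 6. Proof of Theorem 3

We combine Runge approximation with a generic projection. This strategy is due, in other hybrid problems, to Alberti and Capdeboscq [AC]. Here Lemma 9 lets us reduce to two currents, because their determinant is allowed to vanish.

The weak form of the electrode problem is

$$\int_\Omega\sigma\nabla u\cdot\nabla\psi+\sum_k\frac1{\zeta_k}\int_{e_k}(u-U_k)(\psi-V_k)=\sum_kI_kV_k \tag{10}$$

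for all $\psi\in H^1(\Omega)$ and $V\in\mathbb R^{N+1}$.

**Lemma 12.** If $\delta$ is small enough, then for every $\delta$-fine array, every $\sigma\in\mathcal S_M$ and every $x\in K$,

$$\{\nabla'u^I_\sigma(x):I\in\Pi\}=\mathbb R^2 .$$

*Proof.* Suppose not. Then there are $\delta_n$-fine arrays with $\delta_n\to0$, conductivities $\sigma_n\to\sigma$ uniformly, points $x_n\to x$ in $K$, and horizontal unit vectors $\eta_n\to\eta$, such that

$$\eta_n\cdot\nabla u^I_{\sigma_n}(x_n)=0\quad\text{for all }I .$$

*Passage to continuum currents* (compare [H]). Let $g\in L^\infty(\Gamma)$ have mean zero. Let $u_n$ be the potential for the current $I_k=\int_{C_k}g$. Write $\bar\psi_k$ for the mean of $\psi$ on $e_k$. Taking $V_k=\bar\psi_k$ in (10) gives

$$\int_\Omega\sigma_n\nabla u_n\cdot\nabla\psi+\sum_k\frac1{\zeta_k}\int_{e_k}(u_n-\bar u_{n,k})(\psi-\bar\psi_k)=\sum_kI_k\bar\psi_k .$$

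The right side is at most $M\|g\|_\infty\|\psi\|_{L^1(\Gamma)}$. So the choice $\psi=u_n$ bounds $u_n$ in $H^1$.

For smooth $\psi$, the middle term is $O(\delta_n)$ and the right side tends to $\int_\Gamma g\psi$. Hence $u_n$ converges weakly to the Neumann solution $u^g$ for $\sigma$ with flux $1_\Gamma g$. By interior estimates it also converges in $C^1_{\rm loc}$. Thus

$$\eta\cdot\nabla u^g(x)=0\quad\text{for all such }g. \tag{11}$$

*Runge approximation.* Let $D\Subset\Omega$ be a ball centred at $x$. Suppose that $T\in L^2(D;\mathbb R^3)$ is orthogonal to every $\nabla u^g$. Solve

$$\int_\Omega\sigma\nabla y\cdot\nabla\psi=\int_DT\cdot\nabla\psi\qquad(\psi\in H^1(\Omega)).$$

Then $\int_\Gamma gy=0$ for all $g$, so after adding a constant we have $y=0$ on $\Gamma$. The flux of $y$ also vanishes there. By unique continuation, $y=0$ outside $D$, so $y\in H^1_0(D)$. For every solution $v\in H^1(D)$ of the conductivity equation, it follows that

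$$\int_DT\cdot\nabla v=\int_D\sigma\nabla y\cdot\nabla v=0 .$$

Therefore $\nabla v$ lies in the $L^2(D)$-closure of the $\nabla u^g$. Interior estimates and (11) give $\eta\cdot\nabla v(x)=0$.

Now let $v$ have the boundary values of the linear function with gradient $\eta$. Rescaling shows that $\nabla v(x)\to\eta$ as $D$ shrinks. This is a contradiction. ∎

**Lemma 13.** Let $S\subset\mathbb R^2$ be open, and let $\Phi:S\to\mathbb R^N$ be an immersion of class $C^{1,3/4}_{\rm loc}$. For almost every $A\in\mathbb R^{2\times N}$:

1. the matrix $A\,d\Phi$ is nowhere zero;
2. $A\Phi$ is not constant on any regular $C^1$ arc.

*Proof.* (1) Restrict $A$ to a bounded set. Cover a compact subset of $S$ by $O(\varepsilon^{-2})$ discs of radius $\varepsilon$. If $A\,d\Phi$ vanishes somewhere in a disc, then $|A\,d\Phi|\le C\varepsilon^{3/4}$ at its centre. At a fixed point, the linear map $A\mapsto A\,d\Phi$ is onto $\mathbb R^{2\times2}$. So these $A$ have measure $O(\varepsilon^3)$. The total measure is $O(\varepsilon)$, which tends to zero.

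(2) By countability, we may assume that $S$ is a square on which $\Phi$ is injective. Any arc meets two distinct parallel coordinate segments with rational positions. Fix such a pair of segments, parametrized by $y_1(s)$ and $y_2(t)$. Put

$$b(s,t)=\Phi(y_1(s))-\Phi(y_2(t))\ne0,\qquad T_s=\operatorname{range}d\Phi(y_1(s)).$$

If $A\Phi$ is constant on a regular arc meeting both segments, then for some $(s,t)$,

$$Ab(s,t)=0,\qquad \operatorname{rank}(A|_{T_s})\le1. \tag{12}$$

The set $\mathcal M=\{(A,s,t):Ab(s,t)=0\}$ is a $C^1$ vector bundle over the $(s,t)$-square, of total dimension $2N$. Let $\pi(A,s,t)=A$. A point of $\mathcal M$ is critical for $\pi$ exactly when $A\partial_sb$ and $A\partial_tb$ are linearly dependent. We claim that almost every point of $\mathcal M$ satisfying (12) is critical.

If $b(s,t)\notin T_s$, then (12) holds only on a null subset of the fibre over $(s,t)$. So consider $E=\{(s,t):b(s,t)\in T_s\}$. For fixed $s$, we have $\partial_tb\in T_s$ at every non-isolated point $t$ of the section of $E$. Isolated points are countable, so $\partial_tb\in T_s$ almost everywhere on $E$. We always have $\partial_sb\in T_s$. When both derivatives lie in $T_s$, the rank condition in (12) makes the point critical. This proves the claim.

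A $C^1$ map between manifolds of equal dimension sends null sets and its critical set to null sets. Hence the matrices satisfying (12) for some $(s,t)$ form a null set. ∎

**Proof of Theorem 3(a).** Take $\delta$ from Lemma 12, and fix $\sigma$ and a height $c$. Let $\Phi$ be the vector of potentials for a basis of $\Pi$. By Lemma 12, $\Phi$ is an immersion on a planar neighbourhood $S$ of $K_c$.

A pair of currents corresponds to a matrix $A$ with $(u_1,u_2)=A\Phi$. By Lemma 13, almost every pair satisfies (N) on $S$. Discarding countably many null sets, we obtain this for all rational $c$ at once.

By Lemma 9 and Theorem 2(a), any competitor agrees with $\sigma$ on all slices of rational height. By continuity it agrees everywhere. ∎

**Proof of Theorem 3(b).** Since $\sigma-\gamma$ has compact support, $\|\sigma-\gamma\|_{L^2}\le C\|\nabla'(\sigma-\gamma)\|_{L^2}$. If the estimate fails, there are pairs $\sigma_n,\gamma_n$ with

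$$\varepsilon_n=\|\nabla'(\sigma_n-\gamma_n)\|_{L^2}>0$$

whose data differ by $o(\varepsilon_n)$. Put

$$f_n=\frac{\sigma_n-\gamma_n}{\varepsilon_n},\qquad u_{j,n}=u^{I^j}_{\sigma_n},\qquad w_{j,n}=\frac{u^{I^j}_{\sigma_n}-u^{I^j}_{\gamma_n}}{\varepsilon_n},\qquad Q_{j,n}=\gamma_n\nabla w_{j,n}+f_n\nabla u_{j,n}.$$

Then $\|\nabla'f_n\|_{L^2}=1$ and $\|B[Q_{j,n}]\|_*\to0$.

*The weak limit is zero.* After passing to a subsequence, $\sigma_n\to\sigma$ and $\gamma_n\to\gamma$ uniformly, with limits in $\mathcal S_M$. The $u_{j,n}$ are bounded in $W^{2,6}_{\rm loc}$ and converge to $u_j=u_\sigma^{I^j}$ in $C^1_{\rm loc}$.

Subtracting the two versions of (10) gives

$$\int_\Omega Q_{j,n}\cdot\nabla\psi+\sum_k\frac1{\zeta_k}\int_{e_k}(w_{j,n}-W^{j,n}_k)(\psi-V_k)=0. \tag{13}$$

Since $f_n$ is supported in $K$, the product $f_n\nabla u_{j,n}$ is bounded in $L^2$. Testing (13) with $(w_{j,n},W^{j,n})$ therefore bounds this pair in $H^1\times\mathbb R^{N+1}$.

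Pass to weak limits $f,w_j,W^j$. Then $\nabla'f\in L^2$, and $Q_{j,n}$ converges weakly to $Q_j=\gamma\nabla w_j+f\nabla u_j$. Equation (13) passes to the limit, and $\nabla B[Q_j]=0$ in $\Omega$. By Lemma 4, the limit solves (2) and (3). By Lemmas 12 and 9, no orbit for $\sigma$ lies in $K$. Proposition 11 gives $f=0$ and $\nabla w_j=0$ in $\Omega$.

*The horizontal gradients converge strongly.* By (4), $\Delta w_{j,n}=g_n-\operatorname{div}F_n$, where $g_n$ is bounded in $L^2$ and $F_n=\gamma_n^{-1}f_n\nabla u_{j,n}$. The bounds above and Hölder's inequality show that $\nabla'F_n$ is bounded in $L^{3/2}$. Thus $\Delta\nabla'w_{j,n}$ is bounded in $W^{-1,3/2}$.

Interior Calderón–Zygmund estimates then bound $\nabla'w_{j,n}$ in $W^{1,3/2}_{\rm loc}$. This space embeds compactly in $L^2_{\rm loc}$. Hence $\nabla'w_{j,n}\to0$ in $L^2(K)$.

*Contradiction.* The vectors $\nabla'u_{j,n}$ span $\mathbb R^2$ uniformly on $K$ for large $n$. So, almost everywhere on $K$,

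$$|\nabla'f_n|\le C\sum_j|\{f_n,u_{j,n}\}|\le C\sum_j\big(|\Delta B[Q_{j,n}]|+M|\nabla'w_{j,n}|\big).$$

The right side tends to zero in $L^2(K)$. This contradicts $\|\nabla'f_n\|_{L^2}=1$. ∎

## References

[AC] G. S. Alberti, Y. Capdeboscq, *Combining the Runge approximation and the Whitney embedding theorem in hybrid imaging*, Int. Math. Res. Not. (2022).

[Ba] G. Bal, *Hybrid inverse problems and redundant systems of partial differential equations*, arXiv:1210.0265.

[Bo] J.-M. Bony, *Principe du maximum, inégalité de Harnack et unicité du problème de Cauchy pour les opérateurs elliptiques dégénérés*, Ann. Inst. Fourier 19 (1969).

[BK] A. L. Bukhgeim, M. V. Klibanov, *Global uniqueness of a class of multidimensional inverse problems*, Soviet Math. Dokl. 24 (1981).

[GH] D. Garmatter, B. Harrach, *Magnet resonance electrical impedance tomography (MREIT): convergence and reduced basis approach*, arXiv:1711.03387.

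[H] N. Hyvönen, *Complete electrode model of electrical impedance tomography: approximation properties and characterization of inclusions*, SIAM J. Appl. Math. 64 (2004).

[IP] O. Yu. Imanuvilov, J.-P. Puel, *Global Carleman estimates for weak solutions of elliptic nonhomogeneous Dirichlet problems*, Int. Math. Res. Not. (2003).

[KPSW] O. Kwon, H. Pyo, J. K. Seo, E. J. Woo, *Mathematical framework for $B_z$-based MREIT model in electrical impedance imaging*, Comput. Math. Appl. 51 (2006).

[LSSW] J. J. Liu, J. K. Seo, M. Sini, E. J. Woo, *On the convergence of the harmonic $B_z$ algorithm in magnetic resonance electrical impedance tomography*, SIAM J. Appl. Math. 67 (2007).

[NTV] A. Nachman, A. Tamasan, J. Veras, *A weighted minimum gradient problem with complete electrode model boundary conditions for conductivity imaging*, arXiv:1502.04731.

[PLK] C. Park, B. I. Lee, O. I. Kwon, *Analysis of recoverable current from one component of magnetic flux density in MREIT and MRCDI*, Phys. Med. Biol. 52 (2007).

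[SCI] E. Somersalo, M. Cheney, D. Isaacson, *Existence and uniqueness for electrode models for electric current computed tomography*, SIAM J. Appl. Math. 52 (1992).

[SSL] Y. Song, R. Sadleir, J. Liu, *Convergence analysis of the harmonic $B_z$ algorithm with single injection current in MREIT*, arXiv:2202.07161.

[SW] J. K. Seo, E. J. Woo, *Magnetic resonance electrical impedance tomography (MREIT)*, SIAM Rev. 53 (2011).

[SYWK] J. K. Seo, J.-R. Yoon, E. J. Woo, O. Kwon, *Reconstruction of conductivity and current density images using only one component of magnetic field measurements*, IEEE Trans. Biomed. Eng. 50 (2003).
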